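\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Abundance for Serre functors: the semiabelian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

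\begin{document}

\maketitle

\begin{abstract}
  We consider smooth and proper dg algebras in characteristic zero.  We
  prove that if a power of the Serre functor lies, up to shift, in an
  abelian variety of autoequivalences, then the algebra is fractional
  Calabi-Yau.  This extends to noncommutative spaces the theorem that a
  numerically trivial canonical bundle is torsion.  For a semiabelian
  variety of autoequivalences we show that a further power lies in the
  maximal torus.  Both statements come from a noncommutative form of the
  Green-Lazarsfeld-Simpson theorem, which describes the jump loci of
  twisted Hochschild homology and which we prove by reduction modulo $p$.
\end{abstract}

\section*{Introduction}

Our aim is to prove a noncommutative version of the abundance theorem for
numerically trivial canonical bundles.  The classical theorem~\cite{Kaw85}
says that if $X$ is a smooth complex projective variety and some power of
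$\omega_X$ lies in $\Pic^0(X)$, then some power of $\omega_X$ is trivial.

This can be phrased using only the derived category.  The canonical
bundle gives the Serre functor, $\Pic^0(X)$ is an abelian variety of
autoequivalences, and the conclusion is that the category is
\emph{fractional Calabi-Yau} in the sense of Kuznetsov~\cite{Kuz}: a power
of the Serre functor is a shift.  One can therefore ask whether the
theorem holds for every smooth and proper dg algebra.  We show that it
does.  The geometric proofs use K\"ahler metrics, the Albanese map or the
Hodge theory of local systems, and a dg algebra need not come with any of
these.

\subsection*{Twisted Hochschild homology}
Let $A$ be a smooth and proper dg algebra over an algebraically closed
field of characteristic zero, and let $\Sigma$ be its Serre bimodule.  Let
$G$ be a commutative algebraic group whose identity component is a
semiabelian variety, with maximal torus $T$.  Suppose that $G$ \emph{acts}
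on $A$, meaning that we have an algebraic family of invertible bimodules
$M_g$ which is multiplicative up to shift (Section~\ref{subsec:actions}).
No coherence between the isomorphisms is required.  The objects we study
are the \emph{jump loci}
\[ Z_r := \Bigl\{\, g\in G \;:\; \sum_i \dim \HH_i(A,M_g)\geq r \,\Bigr\}. \]
For $\Pic^0(X)$ acting on the derived category of $X$, the sum is the
total dimension of the groups $H^q(X,\Omega^p_X\otimes L)$.

\subsection*{The results}
There are two main statements.
\begin{description}
\item[Jump loci] Let $Y$ be an irreducible component of $Z_r$ and let $H$
  be the identity component of its stabilizer.  Then the image of $Y$ in
  $G/(H+T)$ is a single torsion point.  In particular, if $T=0$ then $Z_r$
  is a finite union of torsion translates of abelian subvarieties
  (Theorem~\ref{thm:jump}).
\item[Abundance] If a positive power of $\Sigma$ is a shift of $M_g$ for
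  some $g\in G$, then a positive power of $\Sigma$ is a shift of $M_t$ for
  some $t\in T$.  In particular, if $T=0$ then $A$ is fractional
  Calabi-Yau (Theorem~\ref{thm:abundance}).
\end{description}
They have the following geometric consequence.
\begin{description}
\item[Admissible subcategories] An admissible subcategory of the derived
  category of a smooth projective variety is fractional Calabi-Yau as soon
  as a power of its Serre functor is, up to shift, the tensor product with
  a numerically trivial line bundle (Corollary~\ref{cor:admissible}).
\end{description}

\subsection*{Earlier work}
For $\Pic^0(X)$ the theorem on jump loci was conjectured by Beauville and
Catanese, and proved by Green and Lazarsfeld~\cite{GL} and
Simpson~\cite{Sim}.  Pink and Roessler~\cite{PR1} gave an algebraic proof,
whose plan we follow.  They use the Deligne-Illusie theorem to show that,
modulo $p$, the loci are stable under multiplication by $p$, and they
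conclude with arithmetic results of Pink~\cite{Pin}.  The idea that
torsion points on jump loci lead to abundance is found in the work of
Campana and Peternell~\cite{CP}, Campana, Koziarz and P\u aun~\cite{CKP},
and Kawamata~\cite{Kaw13}.

Our substitute for the Deligne-Illusie theorem is an inequality between
the Hochschild homology of a bimodule and that of its $p$-th power.
Inequalities of this kind were first sought by Lipshitz and
Treumann~\cite{LT}, for $p=2$, following Kaledin's work on noncommutative
Hodge-to-de Rham degeneration~\cite{Kal}.  The form we need is obtained by
combining Lawson's analysis of their spectral sequence~\cite{Law} with
Mathew's proof of degeneration~\cite{Mat}.  Brav, Gao and Wang~\cite{BGW}
have recently used related methods to constrain the dimension of a
category that is already known to be fractional Calabi-Yau.

To our knowledge, neither of the two main statements was known for general
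smooth and proper dg algebras.

\subsection*{What is not proved}
We do not treat groups containing a copy of $\mathbb{G}_a$, and we do not
show that the element $t\in T$ above has finite order.  In particular we
do not answer the question of Chan, Darp\"o, Iyama and
Marczinzik~\cite{CDIM}, whether twisted fractionally Calabi-Yau algebras of
finite global dimension are fractionally Calabi-Yau.  That question is the
case of abundance in which the group is the affine group of outer
automorphisms of a finite-dimensional algebra.  The related periodicity
conjecture for self-injective algebras has been disproved by
Enomoto~\cite{Eno}.  Section~\ref{subsec:examples} explains why our
argument stops at the torus.

\subsection*{Synopsis}
Section~\ref{sec:kernels} sets up kernels, the Serre kernel and group
actions.  The inequality in characteristic $p$ is proved in
Section~\ref{sec:smith}, and Section~\ref{sec:stable} contains the
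arithmetic.  These are put together in Section~\ref{sec:jump} to describe
the jump loci, from which abundance is deduced in
Section~\ref{sec:abundance}.  A constructibility lemma is left to an
appendix.

\subsection*{Notation}
The field $k$ is algebraically closed of characteristic zero, and
varieties over $k$ are identified with their sets of $k$-points.  Tensor
products of modules are derived.  Commutative groups are written
additively.  For a smooth projective variety $X$ we write $\D(X)$ for its
bounded derived category, with the standard dg enhancement.

\section{Kernels and group actions}
\label{sec:kernels}

In this section we collect the facts about the Serre kernel that will be
needed, and we say what it means for an algebraic group to act.

\subsection{Kernels.}
Let $A$ be a dg algebra over a commutative ring $R$ and put
$A^e=A\otimes_R A^{\mathrm{op}}$.  Recall that $A$ is \emph{proper} if it
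is perfect over $R$, and \emph{smooth} if it is perfect over $A^e$.
Assume both.  A \emph{kernel} is a perfect $A^e$-module.  Kernels are
composed by $M\circ N=M\otimes_A N$, the unit is $A$, and $M^j$ denotes
the $j$-fold composite.  We write $M\sim N$ if $M$ is isomorphic to a
shift of $N$ in the derived category.

The Hochschild complex of a kernel is
\[ \HH(A,M):=A\otimes_{A^e}M. \]
It is perfect over $R$ and commutes with base change.  When $R$ is a field
we let $h(M)$ be the total dimension of its homology.  This number depends
only on the class of $M$ modulo $\sim$.

\subsection{The Serre kernel.}
Now let $A$ be a nonzero smooth and proper dg algebra over $k$.  The
\emph{Serre kernel} is $\Sigma=\Hom_k(A,k)$.  It is invertible, with
inverse $\Sigma^{-1}=\RHom_{A^e}(A,A^e)$; see~\cite{Shk}.  We call $A$
\emph{fractional Calabi-Yau} if $\Sigma^N\sim A$ for some $N>0$.

The next lemma is standard.  Its second part expresses the fact that the
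two adjoints of a kernel differ by Serre kernels, which for varieties is
developed in~\cite{CW}.

\begin{Lemma}
\label{lem:serre}
  For a kernel $M$ there is a natural isomorphism
  \[ \HH(A,M)\cong \RHom_{A^e}(A,\Sigma\circ M), \]
  and the same holds for families of kernels.  If $M$ is invertible then
  $\Sigma\circ M\cong M\circ\Sigma$.
\end{Lemma}

\begin{proof}
  Since $A$ is perfect over $A^e$, any bimodule $N$ satisfies
  \[ \RHom_{A^e}(A,N)\cong \Sigma^{-1}\otimes_{A^e}N
     \cong A\otimes_{A^e}(\Sigma^{-1}\circ N). \]
  Take $N=\Sigma\circ M$.  If $M$ is invertible, then its duals as a left
  and as a right $A$-module are both $M^{-1}$.  Writing $\Hom_k(M,k)$ as
  $\RHom_A(M,\Sigma)$ on each of the two sides gives
  $M^{-1}\circ\Sigma\cong\Hom_k(M,k)\cong\Sigma\circ M^{-1}$.
\end{proof}

\subsection{Actions.}
\label{subsec:actions}
By a \emph{semiabelian group} we mean a commutative algebraic group, of
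finite type over $k$, whose identity component is an extension of an
abelian variety by a torus.  A group of autoequivalences may carry a
universal kernel only locally, so we allow the family to live on a cover.

\begin{Definition}
  An \emph{action} of a semiabelian group $G$ on $A$ consists of a smooth
  surjection $\pi\colon U\to G$, with $U$ affine of finite type, and a
  perfect $A^e\otimes_k\cO(U)$-module $\cM$, whose fibres satisfy
  \begin{itemize}
  \item[(i)] $\cM_u\sim A$ whenever $\pi(u)=0$;
  \item[(ii)] $\cM_u\circ\cM_v\sim\cM_w$ whenever $\pi(u)+\pi(v)=\pi(w)$.
  \end{itemize}
\end{Definition}

\noindent
It follows that $\cM_u$ is invertible and that its class modulo $\sim$
depends only on $g=\pi(u)$.  We denote this class by $M_g$, and we put
\[ Z_r:=\{\,g\in G : h(M_g)\geq r\,\}. \]
The preimage of $Z_r$ in $U$ is closed, by semicontinuity for the perfect
complex $\HH(A,\cM)$.  As $\pi$ is open and surjective, $Z_r$ is closed.

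\begin{Lemma}
\label{lem:adjoin}
  Suppose that $G$ acts on $A$ and that $\Sigma^m\sim M_a$ for some $m>0$
  and $a\in G$.  Then the action extends to a semiabelian group $G'$ which
  contains $G$ with finite index and has a point $z$ with
  $M_z\sim\Sigma^{-1}$.
\end{Lemma}

\begin{proof}
  Let $G'$ be the quotient of $\Z\times G$ by the subgroup generated by
  $(m,-a)$.  As a variety it is the disjoint union of the $\{j\}\times G$
  for $0\leq j<m$.  Over the $j$-th copy use the cover $U$ and the family
  $\Sigma^j\circ\cM$.  Condition (ii) holds because $\Sigma$ commutes with
  each $\cM_u$ by Lemma~\ref{lem:serre}, and because $\Sigma^m\sim M_a$.
  Let $z$ be the class of $(-1,0)$.
\end{proof}

\section{A Smith inequality}
\label{sec:smith}

In this section $\kappa$ is a perfect field of characteristic $p$ and $W$
is its ring of Witt vectors.  We compare $h(M)$ with $h(M^p)$ for a kernel
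$M$ over $\kappa$ that lifts to $W$.

\subsection{A reminder on topological Hochschild homology.}
For a ring spectrum $A$ and a bimodule $M$, the spectrum $\THH(A,M)$ is
the cyclic bar construction formed over the sphere.  As a functor of the
pair $(A,M)$ it is symmetric monoidal and preserves geometric
realizations.  Hence, if the pair is defined over a commutative ring $R$,
then $\THH(A,M)$ is a module over $\THH(R)$, and for $R\to R'$ we have
\begin{align}
  \THH(A,M)\otimes_{\THH(R)}R&\simeq \HH(A,M), \label{eq:hh}\\
  \THH(A,M)\otimes_{\THH(R)}\THH(R')&\simeq \THH(A_{R'},M_{R'}).
  \label{eq:bc}
\end{align}

Put $\Theta:=\THH(\kappa)$.  We use B\"okstedt's computations~\cite{Bok};
see also~\cite{Mat}.  They say that $\pi_*\Theta=\kappa[\sigma]$ with
$\sigma$ in degree $2$, and that the $p$-completion of $\THH(W)$ has
$\pi_0=W$ and $\pi_i=0$ for $0<i<2p-1$.

The cyclic group $C_p$ acts on $\THH(A,M^p)$ by rotating the factors.
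Applying the Tate diagonal of~\cite[Chapter~III]{NS} to the cyclic bar
construction gives a map
\[ \varphi\colon \THH(A,M)\longrightarrow \THH(A,M^p)^{tC_p} \]
to the Tate construction, natural in the pair; see~\cite{Law,KMN}.  Like
the Tate diagonal itself, it is lax symmetric monoidal.  For a pair over
$\kappa$ we compose it with the projection to $\HH(A,M^p)^{tC_p}$.  The
pair $(\kappa,\kappa)$ then gives a ring map $\Theta\to\kappa^{tC_p}$, and
a general pair gives a natural map of $\kappa^{tC_p}$-modules
\[ \overline\varphi\colon \THH(A,M)\otimes_\Theta\kappa^{tC_p}
   \longrightarrow \HH(A,M^p)^{tC_p}. \]

\subsection{The Tate construction.}
The following is essentially the result of Lawson~\cite{Law}.  We give the
short proof for all $p$.

\begin{Proposition}
\label{prop:tate}
  Let $A$ be smooth and proper over $\kappa$ and let $M$ be a kernel.
  Then $\THH(A,M)$ is a perfect $\Theta$-module and $\overline\varphi$ is
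  an equivalence.
\end{Proposition}

\begin{proof}
  The source of $\overline\varphi$ is exact in $M$.  So is the target, by
  the argument of~\cite[Proposition~III.1.1]{NS}.  Indeed, a cofibre
  sequence $M'\to M\to M''$ gives a finite $C_p$-equivariant filtration of
  $\HH(A,M^p)$.  Its extreme quotients are $\HH(A,M'^p)$ and
  $\HH(A,M''^p)$, while the others are induced from the trivial group and
  so have zero Tate construction.  It is therefore enough to treat the
  free bimodule $M=A\otimes_\kappa A$.

  Let $V$ be the complex underlying $A$, and consider the map of pairs
  \[ (\kappa,V)\longrightarrow(A,A\otimes_\kappa A),\qquad
     v\mapsto v\otimes 1. \]
  It induces an equivalence on $\THH$.  To see this, write
  $A\otimes_\kappa A$ as a two-sided bar construction over the sphere and
  use, in each simplicial degree, that $\THH(A,N\otimes A)\simeq N$ for a
  left $A$-module $N$; the result is the cyclic bar construction of
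  $(\kappa,V)$.  The map of pairs also induces a $C_p$-equivariant map
  \[ V^{\otimes p}\longrightarrow
     \HH\bigl(A,(A\otimes_\kappa A)^p\bigr)\simeq V^{\otimes p}, \]
  which is the identity on underlying complexes.  By naturality we are
  reduced to the pair $(\kappa,V)$.  As $V$ is perfect, exactness reduces
  us further to $(\kappa,\kappa)$.  There $\THH$ is $\Theta$ and
  $\overline\varphi$ is the identity of $\kappa^{tC_p}$.
\end{proof}

\subsection{The inequality.}
The first half of the next proof is Mathew's argument~\cite{Mat}, with
coefficients inserted.

\begin{Theorem}[Smith inequality]
\label{thm:smith}
  Let $A$ be a smooth and proper dg algebra over $W$ and let $M$ be a
  kernel.  Suppose that any two degrees in which $\HH(A_\kappa,M_\kappa)$
  has nonzero homology differ by at most $2p$.  Then
  \[ h(M_\kappa)\leq h(M_\kappa^p). \]
\end{Theorem}

\begin{proof}
  Put $h=h(M_\kappa)$ and $N=\THH(A_\kappa,M_\kappa)$.  We first show that
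  $N$ is a sum of $h$ shifts of $\Theta$.

  Since $N$ is perfect and $\kappa[\sigma]$ is a graded principal ideal
  domain, $N$ is a sum of shifts of $a$ copies of $\Theta$ and of modules
  $\Theta/\sigma^{e_1},\dots,\Theta/\sigma^{e_b}$ with $e_i\geq1$.
  By~\eqref{eq:hh}, the summand $\Theta/\sigma^{e}$ contributes to
  $\HH(A_\kappa,M_\kappa)$ two classes whose degrees differ by $2e+1$.
  Thus $h=a+2b$, and $e_i<p$ for every $i$.

  Let $\overline\Theta=\tau_{\leq 2p-2}\Theta$, whose homotopy ring is
  $\kappa[\sigma]/\sigma^p$.  The above decomposition gives
  \begin{equation}
  \label{eq:count}
    \dim\pi_*(N\otimes_\Theta\overline\Theta)=pa+\sum_{i=1}^b 2e_i.
  \end{equation}
  On the other hand $\overline\Theta$ is $p$-complete and
  $(2p-2)$-truncated, so the map of commutative ring spectra
  $\THH(W)\to\overline\Theta$ factors through $W$.  From~\eqref{eq:bc}
  and~\eqref{eq:hh} we get
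  \[ N\otimes_\Theta\overline\Theta\simeq \HH(A,M)\otimes_W\overline\Theta. \]
  The perfect complex $\HH(A,M)$ is a sum of shifts of $W$ and of cones of
  positive powers of $p$, and $p=0$ in $\pi_0\overline\Theta$.  So the
  right-hand side is a sum of $h$ shifts of $\overline\Theta$, and its
  homotopy has dimension $ph=pa+2pb$.  Comparison with~\eqref{eq:count}
  forces $b=0$.

  Proposition~\ref{prop:tate} now shows that
  $\HH(A_\kappa,M_\kappa^p)^{tC_p}$ is a sum of $h$ shifts of
  $\kappa^{tC_p}$.  Every homotopy group of $\kappa^{tC_p}$ is
  one-dimensional, so $\pi_0$ of this Tate construction has dimension $h$.
  Writing $H_j=\HH_j(A_\kappa,M_\kappa^p)$, the finite Postnikov
  filtration gives
  \[ h\leq\sum_j\dim\widehat H^{j}(C_p,H_j)\leq\sum_j\dim H_j
     =h(M_\kappa^p). \]
  The second inequality holds because each Tate cohomology group of a
  cyclic group is a subquotient of the coefficient module.
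\end{proof}

\section{Stable subsets of semiabelian groups}
\label{sec:stable}

In this section we study closed subsets whose reductions modulo $p$ are
preserved by multiplication by $p$.  For abelian varieties this was done
by Pink and Roessler~\cite{PR1}, and we use the same ingredients to allow
a toric part.

\subsection{Stable and special subsets.}
Let $G$ be a semiabelian group over $k$, with maximal torus $T$.  For an
irreducible closed subset $Y\subset G$, let $H_Y$ be the identity component
of $\{g: Y+g=Y\}$, and put $Q_Y=G/(H_Y+T)$.

\begin{Definition}
  An irreducible closed subset $Y$ is \emph{special} if its image in $Q_Y$
  is a single torsion point.  A closed subset $Z\subset G$ is
  \emph{stable} if the pair $(G,Z)$ has a model $(\cG,\cZ)$ over a
  finitely generated subring $R\subset k$ such that, for every prime $p$
  and every homomorphism $R\to\Fbar$, we have
  \[ p\cdot\cZ(\Fbar)\subset\cZ(\Fbar). \]
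\end{Definition}

\noindent
When $T=0$, a special subset is a coset of an abelian subvariety which is
torsion in the quotient.  Abelian varieties are divisible, so such a coset
contains a torsion point.

\subsection{Two arithmetic results.}
We quote the first result from~\cite[Sections~1 and~5]{Pin}.  The residue
characteristic of a place $v$ is written $p_v$, and a subscript $v$
denotes reduction.

\begin{Theorem}[Pink]
\label{thm:pink}
  Let $K$ be a number field.
  \begin{itemize}
  \item[(a)] Let $B$ be an abelian variety over $K$.  After replacing $K$
    by a finite extension, the places $v$ for which $B_v$ has no nonzero
    supersingular abelian subvariety have Dirichlet density one.
  \item[(b)] Let $y_1,\dots,y_d$ be $K$-points of infinite order on
    abelian varieties over $K$, and let $f(t)$ be a product of cyclotomic
    polynomials and a power of $t$.  Then for all $v$ in a set of positive
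    density we have $f(p_v)\,y_{i,v}\neq0$ for every $i$.
  \end{itemize}
\end{Theorem}

\noindent
The second is part of~\cite[Theorem~3.1]{PR2}.

\begin{Theorem}[Pink-Roessler]
\label{thm:pr}
  Let $\psi$ be an isogeny from a semiabelian variety $G$ over $\Fbar$ to
  itself, and let $Y$ be an irreducible closed subset with $\psi(Y)=Y$.
  Let $S$ be the reduced stabilizer of $Y$.  Then $Y/S$ lies in a
  translate of the sum of the images of finitely many homomorphisms
  $G_\alpha\to G/S$ with finite kernel.  Here each $G_\alpha$ is a
  semiabelian variety carrying an isogeny compatible with $\psi$, and some
  power of this isogeny is either the identity or the Frobenius of a model
  of $G_\alpha$ over a finite field.
\end{Theorem}

\begin{Corollary}
\label{cor:periodic}
  Let $G$ be a semiabelian variety over $\Fbar$ such that $G/T$ has no
  nonzero supersingular abelian subvariety.  If $Y$ is irreducible and
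  closed, and $p^eY=Y$ for some $e>0$, then the image of $Y$ in $Q_Y$ is a
  point.
\end{Corollary}

\begin{proof}
  Apply Theorem~\ref{thm:pr} to multiplication by $p^e$.  The isogeny of
  $G_\alpha$ is again multiplication by $p^e$.  So on a nonzero $G_\alpha$
  a power of $p$ is a Frobenius, and the abelian quotient of $G_\alpha$ is
  supersingular or zero.  Hence $G_\alpha$ maps to zero in $G/(S+T)$,
  which is a quotient of $G/T$.  Thus $Y$ maps to a point of $G/(S+T)$.
  Its image in $Q_Y$ is then finite and irreducible.
\end{proof}

\subsection{The components of a stable subset.}

\begin{Proposition}
\label{prop:special}
  Every irreducible component of a stable closed subset $Z$ of a
  semiabelian group $G$ is special.
\end{Proposition}

\begin{proof}
  The identity component $G^0$ is divisible, so $G$ is the product of
  $G^0$ and a finite group.  Embedding the finite group in a power of an
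  elliptic curve, we may assume that $G$ is connected.

  Next we reduce to a number field.  Suppose that a component $Y$ is not
  special.  Enlarge and localize $R$ so that the components of $Z$, the
  group $H_Y$ and the quotient $Q_Y$ have models whose formation commutes
  with passage to geometric fibres, and so that the image of $Y$ in $Q_Y$
  has the same dimension in all fibres.  If this dimension is positive,
  choose any homomorphism $R\to\overline{\mathbb Q}$.  Otherwise the image
  is a point of infinite order, and by N\'eron's specialization
  theorem~\cite[Section~11.1]{Ser} we can choose a homomorphism under
  which its order stays infinite.  In either case we get a stable subset,
  defined over a number field $K$, with a component that is not special.
  So it suffices to prove the proposition over $K$.

  Enlarge $K$ so that all geometric components of $Z$ are defined over it
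  and Theorem~\ref{thm:pink}(a) applies to $G/T$.  Let $n$ be the number
  of components, and put
  \[ e=n!,\qquad f(t)=t^e(t^e-1). \]
  For components $Y$ and $Y'$, the image of $Y$ in the abelian variety
  $Q_{Y'}$ may or may not be a point.  When it is, call it $y(Y,Y')$.  By
  Theorem~\ref{thm:pink} there is a place $v$, of residue characteristic
  $p$, with the following properties; the first three exclude only
  finitely many places.
  \begin{itemize}
  \item[1.] The $Y_v$ are the distinct geometric components of $Z_v$, and
    $pZ_v\subset Z_v$.
  \item[2.] Each $H_Y$ reduces to $H_{Y_v}$, and the image of $Y_v$ in
    $Q_{Y',v}$ is a point only if $y(Y,Y')$ is defined.
  \item[3.] Those $y(Y,Y')$ which are torsion have order prime to $p$.
  \item[4.] The abelian variety $(G/T)_v$ has no nonzero supersingular
    abelian subvariety.
  \item[5.] If $f(p)\,y(Y,Y')_v=0$, then $y(Y,Y')$ is torsion.
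  \end{itemize}

  Choose a map $\rho$ from the set of components to itself such that
  $pY_v\subset\rho(Y)_v$ for all $Y$.  Fix $Y$ and put $Y'=\rho^e(Y)$.
  Then $\rho^e(Y')=Y'$ by the choice of $e$.  Multiplication by $p$ is a
  finite morphism, so
  \[ p^eY_v\subset Y'_v=p^eY'_v. \]
  By Corollary~\ref{cor:periodic} the image of $Y'_v$ in $Q_{Y',v}$ is a
  point.  The image of $Y_v$ there is then finite and irreducible, so it
  too is a point.  Hence $y=y(Y,Y')$ and $y'=y(Y',Y')$ are defined, and
  \[ p^ey_v=y'_v=p^ey'_v. \]
  Both $y_v$ and $y'_v$ are therefore killed by $f(p)$.  So $y$ and $y'$
  are torsion, of order prime to $p$.  As $p^e(y_v-y'_v)=0$, it follows
  that $y_v=y'_v$.

  It remains to see that $Y=Y'$.  Since $p^eY_v\subset p^eY'_v$ and $Y_v$
  is irreducible, we have $Y_v\subset Y'_v+c$ for a single geometric point
  $c$ with $p^ec=0$.  The image of $c$ in $Q_{Y',v}$ is $y_v-y'_v=0$, so
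  $c\in(H_{Y'}+T)_v$.  The quotient of this group by $H_{Y',v}$ is a torus
  in characteristic $p$, which has no points of order $p$.  Thus
  $c\in H_{Y',v}$, so that $Y_v\subset Y'_v$ and $Y=Y'$.  The image of $Y$
  in $Q_Y$ is the torsion point $y$.
\end{proof}

\section{The jump loci}
\label{sec:jump}

In this section we show that the jump loci of an action are stable, and we
read off their structure.  From here on $A$ is a nonzero smooth and proper
dg algebra over $k$.

\subsection{Reduction modulo $p$.}

\begin{Proposition}
\label{prop:stable}
  If a semiabelian group $G$ acts on $A$, then each $Z_r$ is stable.
\end{Proposition}

\begin{proof}
  By To\"en's theorem~\cite{Toe}, $A$ is obtained by base change from a
  smooth and proper dg algebra $A_R$ over a finitely generated subring
  $R\subset k$.  After enlarging and localizing $R$ we may assume that $R$
  is smooth over $\Z$, that $G$ extends to a smooth commutative group
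  scheme $\cG$ over $R$, that $\pi$ extends to a smooth surjection
  $\cU\to\cG$ with $\cU$ affine, and that $\cM$ extends to a family of
  kernels $\cM_R$ over $\cU$.

  Conditions (i) and (ii) in the definition of an action compare families
  of kernels on two schemes of finite type over $R$, namely $\pi^{-1}(0)$
  and $(\cU\times_R\cU)\times_\cG\cU$.  By Lemma~\ref{lem:constructible}
  the loci where they fail are constructible.  These loci miss the generic
  fibre, so after localizing $R$ both conditions hold at all geometric
  points.

  Let $\cH$ be the Hochschild complex of $\cM_R$, a perfect complex on
  $\cU$.  The total dimension of its fibres is upper semicontinuous, and
  it is constant on the geometric fibres of $\pi$.  Hence the locus where
  it is at least $r$ is the preimage of a closed subset $\cZ\subset\cG$,
  which is a model of $Z_r$.  Represent $\cH$ by a complex of projective
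  modules lying in an interval of degrees of length $b$, and invert in $R$
  all primes up to $b$.

  Now take a homomorphism $R\to\Fbar$ and a point $g\in\cZ(\Fbar)$.  Choose
  $u\in\cU(\Fbar)$ over $g$.  As $\cU$ is smooth over $\Z$, the point $u$
  lifts to $W(\Fbar)$, and with it the pair formed by the reduction of
  $A_R$ and the kernel $\cM_{R,u}$.  Theorem~\ref{thm:smith} applies,
  because $b<p$.  By condition (ii) we have $M_g^p\sim M_{pg}$, so
  \[ h(M_{pg})=h(M_g^p)\geq h(M_g)\geq r. \]
  Thus $pg\in\cZ(\Fbar)$.
\end{proof}

\subsection{The structure theorem.}

\begin{Theorem}[Jump loci]
\label{thm:jump}
  Let a semiabelian group $G$ act on $A$.  Then every irreducible
  component of every $Z_r$ is special.  In particular, if $G^0$ is an
  abelian variety then $Z_r$ is a finite union of translates of abelian
  subvarieties by torsion points.
\end{Theorem}

\begin{proof}
  Combine Propositions~\ref{prop:stable} and~\ref{prop:special}.
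\end{proof}

\noindent
When there is no ambiguity of shift, the individual degrees can be treated
as well.

\begin{Corollary}
  Suppose that the isomorphism class of $\cM_u$ depends only on $\pi(u)$.
  Then for all $i$ and $r$, every irreducible component of
  \[ Z_{i,r}:=\{\,g\in G:\dim\HH_i(A,M_g)\geq r\,\} \]
  is special.
\end{Corollary}

\begin{proof}
  For an irreducible closed subset $Y$, let $h_j(Y)$ be the generic value
  of $\dim\HH_j(A,M_g)$ on $Y$.  Let $Y$ be a component of $Z_{i,r}$, put
  $s=\sum_jh_j(Y)$, and choose a component $Y'$ of $Z_s$ containing $Y$.
  Semicontinuity gives $h_j(Y')\leq h_j(Y)$ for all $j$, whereas
  $\sum_jh_j(Y')\geq s$.  So equality holds for each $j$.  Hence
  $Y'\subset Z_{i,r}$, and $Y=Y'$ is special.
\end{proof}

\section{Abundance}
\label{sec:abundance}

We finish by applying the structure theorem at the inverse Serre kernel.
By Lemma~\ref{lem:serre} the Hochschild homology of this kernel is the
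Hochschild \emph{cohomology} of $A$.  It therefore contains the identity
of $A$, and this class ties down the components of the jump locus through
the kernel.

\subsection{The abundance theorem.}

\begin{Lemma}
\label{lem:rigid}
  Let $G$ act on $A$, let $z\in G$ satisfy $M_z\sim\Sigma^{-1}$, and put
  $r=h(M_z)$.  If $Y$ is an irreducible component of $Z_r$ containing $z$,
  then $M_g\sim\Sigma^{-1}$ for all $g$ in a dense open subset of $Y$.
\end{Lemma}

\begin{proof}
  Choose $u\in U$ over $z$, and let $V$ be an irreducible component of
  $\pi^{-1}(Y)$ through $u$, with its reduced structure.  It dominates $Y$
  because $\pi$ is flat.  By Lemma~\ref{lem:serre} the perfect complex
  \[ E:=\RHom_{A^e}(A,\Sigma\circ\cM)|_V \]
  is the Hochschild complex of $\cM|_V$.  The homology of its fibres has
  total dimension at least $r$, with equality at $u$.

  Near $u$ we can represent $E$ by a complex of free modules of total rank
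  $r$.  Its differential must then vanish in every fibre, and so it
  vanishes, since $V$ is reduced.  Consequently every class in the
  cohomology of the fibre $E_u$ extends to a neighbourhood of $u$.

  One such class is an isomorphism $A[n]\to\Sigma\circ\cM_u$.  Extend it
  to a morphism of families.  Its cone is perfect over $\cO_V$ and has
  zero fibre at $u$, so it vanishes near $u$.  Thus $\cM_w\sim\Sigma^{-1}$
  for $w$ in a nonempty open subset of $V$, and the image of this subset
  contains a dense open subset of $Y$.
\end{proof}

\begin{Theorem}[Abundance]
\label{thm:abundance}
  Let $A$ be a smooth and proper dg algebra over $k$, acted on by a
  semiabelian group $G$ with maximal torus $T$.  Suppose that
  $\Sigma^m\sim M_a$ for some $m>0$ and $a\in G$.  Then there are $N>0$
  and $t\in T$ with
  \[ \Sigma^N\sim M_t. \]
  In particular, if $G^0$ is an abelian variety then $A$ is fractional
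  Calabi-Yau.
\end{Theorem}

\begin{proof}
  By Lemma~\ref{lem:adjoin} we may enlarge $G$, without changing $T$, so
  that $M_z\sim\Sigma^{-1}$ for some $z\in G$.  Let $Y$ be a component as
  in Lemma~\ref{lem:rigid}, and let $Y^\circ\subset Y$ be the open subset
  given there.

  The group $H_Y$ acts trivially.  Indeed, for $x\in H_Y$ the dense open
  subsets $Y^\circ$ and $Y^\circ-x$ of $Y$ meet at some point $g$, and then
  \[ \Sigma^{-1}\circ M_x\sim M_g\circ M_x\sim M_{g+x}\sim\Sigma^{-1}, \]
  so that $M_x\sim A$.

  By Theorem~\ref{thm:jump} the component $Y$ is special.  Hence there is
  $N>0$ with $-Nz=x+t$, where $x\in H_Y$ and $t\in T$.  Therefore
  \[ \Sigma^N\sim M_{-Nz}\sim M_x\circ M_t\sim M_t. \qedhere \]
\end{proof}

\subsection{Admissible subcategories.}
Let $X$ be a smooth projective variety over $k$.  Kawatani and
Okawa~\cite{KO} proved that every admissible subcategory of $\D(X)$ is
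preserved by the tensor product with any line bundle in $\Pic^0(X)$.

\begin{Corollary}
\label{cor:admissible}
  Let $\mathbf{A}\subset\D(X)$ be an admissible subcategory with Serre
  functor $\mathsf{S}$.  Suppose that for some $m>0$, some integer $n$ and
  some numerically trivial line bundle $L$ on $X$, there is an isomorphism
  of dg functors on $\mathbf{A}$
  \[ \mathsf{S}^m\cong({-}\otimes L)[n]. \]
  Then $\mathbf{A}$ is fractional Calabi-Yau.
\end{Corollary}

\begin{proof}
  Replacing $m$ by a multiple, we may assume that $L\in\Pic^0(X)$.  Let
  $F$ be a generator of $\mathbf{A}$.  The dg algebra $A=\RHom(F,F)$ is
  smooth and proper, and its category of perfect modules is $\mathbf{A}$;
  see~\cite{Orl}.  Let $U$ be the disjoint union of a finite affine cover
  of $\Pic^0(X)$, let $\mathcal{P}$ be the Poincar\'e bundle on
  $X\times U$, and let $F_U$ be the pull-back of $F$.  Put
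  \[ \cM=\RHom_{X\times U}(F_U,F_U\otimes\mathcal{P}). \]
  This bimodule is perfect over $\cO(U)$, and hence over
  $A^e\otimes\cO(U)$ because $A$ is smooth.  Its fibres are the kernels of
  the functors ${-}\otimes P$ on $\mathbf{A}$, for $P\in\Pic^0(X)$.  So it
  defines an action of the abelian variety $\Pic^0(X)$, and
  Theorem~\ref{thm:abundance} applies.
\end{proof}

\noindent
Taking $\mathbf{A}=\D(X)$ gives back the classical theorem.

\subsection{Examples.}
\label{subsec:examples}
Neither smoothness nor properness can be omitted.  Let $L$ be a line
bundle of degree zero and infinite order on an elliptic curve $E$.  The
total space of $L$ is smooth, and the double curve
$\Spec_E(\cO_E\oplus L)$ is proper.  In both cases the dualizing sheaf is
the pull-back of $L^{-1}$, so it comes from the abelian variety
$\Pic^0(E)$.  Restriction to $E$ shows that it is not torsion.

To see why the torus is left over, take $Z=\{2\}\subset\mathbb{G}_m$.  This
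subset is stable, by Fermat's little theorem, although $2$ is not a root
of unity.  So Proposition~\ref{prop:special} cannot be improved in the
toric direction, and stability of the jump loci alone does not decide
whether $M_t$ has finite order in Theorem~\ref{thm:abundance}.

\appendix

\section{Constructibility}

In this appendix we prove the lemma that was used to carry an action from
characteristic zero to characteristic $p$.

\begin{Lemma}
\label{lem:constructible}
  Let $A$ be a smooth and proper dg algebra over a noetherian ring $R$,
  let $S$ be a scheme of finite type over $R$, and let $P$ and $Q$ be
  families of kernels over $S$.  Then the set of $s\in S$ whose geometric
  fibres satisfy $P_{\bar s}\sim Q_{\bar s}$ is constructible.
\end{Lemma}

\begin{proof}
  The families $P$ and $Q$ are perfect over $\cO_S$, so the homology of
  their fibres lies in a fixed finite range of degrees.  Only finitely
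  many shifts can therefore relate nonzero fibres, and it is enough to
  treat the condition $P_{\bar s}\cong Q_{\bar s}$.

  By noetherian induction we may assume that $S$ is affine and integral,
  and we may replace it by a dense open subset.  The complex $\RHom(P,Q)$
  is perfect over $\cO_S$, so after shrinking $S$ its cohomology modules
  are free and commute with base change.  Let $V\to S$ be the total space
  of its cohomology in degree zero.  Over $V$ there is a tautological
  morphism $P\to Q$, whose fibres over a geometric point $\bar s$ run
  through all morphisms $P_{\bar s}\to Q_{\bar s}$.  Its cone is perfect
  over $\cO_V$, so the locus in $V$ where it is an isomorphism is open.
  The set in the statement is the image of this locus, which is
  constructible by Chevalley's theorem.
\end{proof}

\end{document}
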